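\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\si}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\Dm}{D_{\max}}
\newcommand{\Sp}{S\!p}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{On the degrees of generators of matrix $O(n)$-invariants\\ in characteristic $p>n/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the invariants of $d$ matrices of size $n$ under simultaneous orthogonal conjugation in odd characteristic $p$. For $n/2<p\le n$ and all large $d$, the highest degree of a minimal generator is shown to be $(p-1)d+c$, where $c$ does not depend on $d$. We also prove that the orthogonal invariants of skew-symmetric matrices, as well as the symplectic matrix invariants, are generated in degree bounded independently of $d$ if and only if $p>n/2$. This settles a conjecture of Lopatin.
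\end{abstract}

\section{Introduction}

Throughout, $\FF$ is an infinite field of characteristic $p>2$, and algebras are associative $\FF$-algebras.

Let $X_1,\ldots,X_d$ be generic $n\times n$ matrices, and let $\si_t(A)$ denote the $t^{\rm th}$ coefficient of the characteristic polynomial of $A$. The elements $\si_t(A)$, where $A$ is a monomial in the $X_i$ and $X_i^T$, generate the algebra $R^{O(n)}$ of {\it matrix $O(n)$-invariants} \cite{Procesi,Zubkov}. Taking generic skew-symmetric matrices $X_i^-$ instead of the $X_i$ gives the algebra $R_-^{O(n)}$. For even $n$, using the symplectic transpose gives the algebra $R^{\Sp(n)}$.

An invariant is {\it decomposable} if it is a sum of products of at least two homogeneous invariants of positive degree. For each algebra $\mathcal A$ above, $D(\mathcal A)$ is the highest degree of an indecomposable homogeneous element. Equivalently, it is the highest degree in a minimal homogeneous generating system. We put $\Dm(n,d)=D(R^{O(n)})$.

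If $p>n$, then $\Dm(n,d)$ is bounded in $d$ by the Nagata--Higman theorem. If $p\le n$, then
$$d\le \Dm(n,d)\le (2d+1)n^4.$$
The lower bound is from \cite{Lop15}, and the upper one follows from \cite{DM}. To our knowledge, the rate of growth has been found only for $n=p=3$, where Lopatin \cite{Lop09} proved that $2d+4\le \Dm\le 2d+7$. We find it for all $n$ and all primes $p>n/2$.

\begin{theo}\label{main}
Let $n/2<p\le n$. There is an integer $c=c(n,p)$ such that
$$\Dm(n,d)=(p-1)d+c\qquad\text{for all sufficiently large }d.$$
\end{theo}

The range is sharp: for $p\le n/2$ we have $\Dm(n,d)\ge 2(p-1)(d-1)+1$ by Lemma~\ref{lower}.

\begin{theo}\label{bounded}
\begin{enumerate}
\item[a)] $D(R_-^{O(n)})$ is bounded as $d\to\infty$ if and only if $p>n/2$.
\item[b)] For even $n$, $D(R^{\Sp(n)})$ is bounded as $d\to\infty$ if and only if $p>n/2$.
\end{enumerate}
\end{theo}

In \cite{Lop15} Lopatin showed that $D(R_-^{O(n)})$ is unbounded for $p\le (n-1)/2$. He conjectured that it is bounded for $(n-1)/2<p\le n$, the case $n=3$ being known \cite{Lop10}. By Theorem~\ref{bounded}, the conjecture is true for $n\ne 2p$ and false for $n=2p$.

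The main step is Theorem~\ref{nilp}. It says that, for $p>n/2$, the trace of a product with sufficiently many skew-symmetric factors is decomposable. For $n=3$ this is Lemma~3.4 of \cite{Lop09}, which is proved by direct calculation. In general we pass to a verbally prime counterexample, construct a new trace on it, and obtain a contradiction from the representation theory of $S_{p-1}$.

Several ideas here come from PI-theory. Exchanging a variable with an extremal set of variables is the method of Razmyslov and Zubrilin \cite{Razbook,Zubrilin}. The translation of trace identities into ideals of group algebras goes back to Razmyslov \cite{Raz74} and Procesi \cite{Procesi}. It was applied to prime varieties in positive characteristic by Kemer and Samoilov \cite{Kemer,Sam02}. Central polynomials and unitary closure for prime varieties without involution are studied in \cite{Kemer,Belov,Sam10}. We prove the versions that we need.

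\smallskip
Section~\ref{s2} fixes notation and recalls known facts. Section~\ref{s3} introduces the nil algebra $A_n$ and states Theorem~\ref{nilp}. Section~\ref{s4} constructs the prime quotient and finishes the symplectic case. Section~\ref{s5} constructs the trace and finishes the orthogonal case. Theorems~\ref{main} and~\ref{bounded} are deduced in Section~\ref{s6}.

We do not compute $c(n,p)$. Our arguments also leave open the rate of growth for $p\le n/2$ and the exact value of $\Dm$ for $p>n$.

\section{Notations and known results}\label{s2}

We use the following notation.
\begin{enumerate}
\item[$\bullet$] $\M$ is the free semigroup on the {\it letters} $x_0,x_1,\ldots$ and their transposes, with the usual involution ${}^T$. We put $\M_1=\M\sqcup\{1\}$, and $\M_\FF$ is the linear span of $\M$. Letters will also be denoted by $u,v,y$ and so on.
\item[$\bullet$] $\bar a=a-a^T$ for $a\in\M_\FF$.
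\item[$\bullet$] $\tr(a)$ and $\si_t(a)$ are the invariants obtained by substituting generic matrices into $a$. In the symplectic case ${}^T$ is read as the symplectic transpose.
\item[$\bullet$] $f\equiv h$ means that $f-h$ is decomposable.
\end{enumerate}

Amitsur's formula \cite{Amitsur} expresses $\si_t$ of a linear combination of monomials as a polynomial in the $\si_j$ of monomials. Hence substitutions $x_i\to a_i\in\M_\FF$ preserve decomposability. Modulo decomposable elements the formula reads
\begin{equation}\label{amitsur}
\si_t(a+b)\equiv\sum\pm\si_j(w),
\end{equation}
where $w$ runs over the primitive cyclic words in $a,b$ and $j\cdot{\rm length}(w)=t$.

Each letter has two {\it ends}, its row index and its column index. A multilinear product of traces in $m$ letters and their transposes is the same thing as a perfect matching $M$ of the $2m$ ends: matched indices are identified and summed over. The group $S_{2m}$ acts on these matchings. For a set $U$ of ends put $\Alt_U=\sum_{\si\in S_U}\sgn(\si)\si$. Substituting matrices of rank one into the second fundamental theorem for $O(n)$ \cite{DP} gives the following.

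\begin{theo}\label{sft}
A linear combination of matchings vanishes on $n\times n$ matrices if and only if it is a linear combination of elements $\Alt_U M$ with $|U|=n+1$.
\end{theo}

Let $\ell$ be an indeterminate. The {\it partial trace} $\partial:\FF[\ell]S_j\to\FF[\ell]S_{j-1}$ deletes $j$ from its cycle, and multiplies by $\ell$ if $j$ is a fixed point. For $j<p$ the algebra $\FF S_j$ is split semisimple. For $\la\vdash j$ we write $e_\la$ for the central idempotent and $h_\la$ for the product of the hook lengths. For $\si\in S_{2k}$, let $\kappa(\si)$ be the number of cycles in the union of the matching $\{1,2\},\ldots,\{2k-1,2k\}$ with its image under $\si$.

\begin{lemma}\label{sym}
\begin{enumerate}
\item[a)] Let $\la\vdash j<p$, and let $\mu$ be $\la$ with a box of content $\gamma$ removed. Then $\partial(e_\la e_\mu)=(\ell+\gamma)(h_\mu/h_\la)\,e_\mu$.
\item[b)] Let $2k<p$ and $\theta=\sum_{\kappa(\si)=1}\sgn(\si)\si\in\FF S_{2k}$. The ideal generated by $\theta$ contains $e_{\la(a,r)}$ whenever $a,r\ge1$ and $a+r-1=k$, where $\la(a,r)=(a,a,1^{2r-2})$.
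\end{enumerate}
\end{lemma}
\begin{proof}
{\bf a)} Over $\mathbb Q$ the left-hand side is central in $\mathbb Q[\ell]S_{j-1}$ and is fixed by $e_\mu$, so it is a multiple of $e_\mu$. For large integers $\ell$, take traces on tensor powers of $\mathbb Q^\ell$. The coefficient is then the ratio of the dimensions of the $GL(\ell)$-modules for $\la$ and $\mu$, and the hook-content formula gives the stated value. All coefficients are $p$-integral, so the equality holds over $\FF$.

{\bf b)} For $\mu\vdash k$, the trace of $\sum_\si q^{\kappa(\si)}\si$ on the Specht module of shape $2\mu$ is
$$2^kk!\prod_{(i,j)\in\mu}(q+2j-i-1),$$
see \cite[Chapter VII.2]{Macdonald} and \cite{CM}. Take $\mu=(r,1^{a-1})$, extract the coefficient of $q$, and twist by the sign character. The transpose of $2\mu$ is $\la(a,r)$. So the trace of $\theta$ on the module of this shape is $\pm2^kk!\,2^{r-1}(r-1)!\,(a-1)!$, which is nonzero in $\FF$.
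\end{proof}

\section{The algebra $A_n$}\label{s3}

The group is $O(n)$ or $\Sp(n)$. Consider the set of $f\in\M_\FF$ such that $\tr(fx)\equiv0$ for a letter $x$ not occurring in $f$. It is a multigraded ideal, stable under ${}^T$ and under substitutions. Let $A_n$ be the quotient of $\M_\FF$ by this ideal. Let $J$ be the ideal of $A_n$ generated by all the elements $\bar a$.

In the orthogonal case, let $\phi$ be a linear combination of matchings on a set of at least two letters that includes $x_0$. The terms of $\phi$ consisting of a single trace add up to $\tr(fx_0)$ for a unique $f\in\M_\FF$. We write $f=\langle\phi\rangle$.

\begin{lemma}\label{rel}
The following equalities hold in $A_n$.
\begin{enumerate}
\item[a)] $u^n=0$ and $\sum_{l=0}^{n-1}u^lvu^{n-1-l}=0$ for all $u,v\in A_n$.
\item[b)] $\sum_{\si\in S_m}v_0y_{\si(1)}v_1\cdots y_{\si(m)}v_m=0$ for $m>(p-1)n^2$ and $v_i\in\M_1$.
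\item[c)] In the orthogonal case, $\langle\Alt_UM\rangle=0$ if $|U|=n+1$.
\item[d)] In the symplectic case, $(u+u^T)^{n/2}=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part a) follows from the Cayley--Hamilton theorem and linearization.

The polynomial in b) vanishes on matrices. Indeed, when the $y_i$ are matrix units, one unit occurs at least $p$ times, and the sum is a multiple of $p!$.

Part c) follows from Theorem~\ref{sft}.

A matrix fixed by the symplectic transpose is a root of its Pfaffian characteristic polynomial, which has degree $n/2$ and whose square is the characteristic polynomial \cite{Rowen}. Since $p\ne2$, its coefficients are polynomials in the $\si_t$. This gives d).
\end{proof}

\begin{theo}\label{nilp}
\begin{enumerate}
\item[a)] In the orthogonal case with $n/2<p\le n$, the ideal $J$ is nilpotent.
\item[b)] In the symplectic case with $p>n/2$, the algebra $A_n$ is nilpotent.
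\end{enumerate}
\end{theo}

\section{A prime quotient}\label{s4}

In this section and the next we suppose that Theorem~\ref{nilp} is false. In the orthogonal case put
$$w_s=\bar x_1x_2\,\bar x_3x_4\cdots\bar x_{2s-1}x_{2s},$$
and in the symplectic case put $w_s=x_1\cdots x_s$. Then no $w_s$ is zero in $A_n$. For instance, in the orthogonal case $w_s=0$ would give $J^{2s}=0$.

Let $\LL$ be the quotient of $\M_\FF$ by all monomials in which a letter is repeated, with or without transposition. A {\it $T$-ideal} of $\LL$ is an ideal that is spanned by multilinear elements and is stable under replacing letters by monomials in pairwise disjoint sets of letters. It is a {\it $T^*$-ideal} if it is also stable under ${}^T$.

The multilinear polynomials that vanish in $A_n$ span a $T^*$-ideal containing no $w_s$. By Zorn's lemma it lies in a $T^*$-ideal $\mathcal P$ that is maximal with this property. Put
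$$B=\LL/\mathcal P.$$
Every nonzero $T^*$-ideal of $B$ contains some $w_s$. Therefore a product of nonzero $T^*$-ideals of $B$ is nonzero.

Until the end of Section~\ref{s5} all polynomials are multilinear and equalities are taken in $B$. Before independently chosen polynomials are multiplied, they are rewritten in disjoint sets of letters. A {\it copy} of a polynomial is the same polynomial in new letters.

\begin{lemma}\label{prime}
\begin{enumerate}
\item[a)] A nilpotent $T$-ideal of $B$ is zero.
\item[b)] If $I$ is a nonzero $T^*$-ideal of $B$, and $Ih=0$ or $hI=0$, then $h=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
{\bf a)} If $H$ is nilpotent, then so is the $T^*$-ideal $H+H^T$.

{\bf b)} After transposing, we may assume that $Ih=0$. Let $H$ be the $T$-ideal generated by $h$. Then $IH=0$, so $(HI)^2=0$, and $HI=0$ by a). Transposing gives $IH^T=0$. Thus $I(H+H^T)=0$, and $H=0$.
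\end{proof}

In particular, a letter standing at either end of an equality can be cancelled.

A {\it tensor} is a linear combination $\xi=\sum a_1\otimes\cdots\otimes a_m$, with $a_i\in\M_1$, such that all the products $a_1\cdots a_m$ are multilinear in the same set of letters. Summation indices and coefficients are suppressed. We call $\xi$ {\it null}, and write $\xi\approx0$, if
$$\sum a_1u_1a_2u_2\cdots a_mu_m=0$$
for new letters $u_1,\ldots,u_m$.

Let $m_0\ge1$ be the largest $m$ for which some polynomial of the form in Lemma~\ref{rel}~b) is nonzero in $B$. The polynomials of that form with $m=m_0$ will be called {\it extremal}. They generate a nonzero $T$-ideal, which is visibly a $T^*$-ideal. By Lemma~\ref{prime}, if $fh=0$ for all extremal $f$, then $h=0$.

For an extremal $f$, define a tensor $\sum P\otimes Q\otimes y$ by
$$\sum_{i=1}^{m_0}f|_{y_i\to u}\otimes y_i=\sum PuQ\otimes y.$$
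Symmetrizing the monomial $v_0y_1v_1\cdots y_{m_0}v_{m_0}wu$ over $y_1,\ldots,y_{m_0},u$ gives zero. Hence
\begin{equation}\label{swap}
f\,w\,u=-\sum P\,u\,Q\,w\,y\qquad(u\in\M,\ w\in\M_1).
\end{equation}
The letters $u$ and $w$ occur in opposite orders on the two sides.

\begin{lemma}\label{central}
\begin{enumerate}
\item[a)] A null tensor remains null after any permutation of its factors.
\item[b)] Every nonzero $T$-ideal $H$ of $B$ contains a nonzero central element.
\item[c)] If $z\ne0$ is central and $z_1$ is a copy of it, then one of $z+z^T$ and $zz_1$ is nonzero, central and symmetric. Any nonzero central symmetric element can be cancelled from an equality.
\item[d)] If $h=0$ and $h$ involves at least two letters, then $h$ remains zero after one of its letters is replaced by $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
{\bf a)} Let $\sum a_1\otimes\cdots\otimes a_m\approx0$, let $2\le j\le m$, and let $f$ be extremal. Apply \eqref{swap} with $w=a_2u_2\cdots a_ju_j$ and $u=a_1u_1$. We get
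\begin{multline*}
f\sum a_2u_2\cdots a_ju_j\cdot a_1u_1\cdot a_{j+1}u_{j+1}\cdots a_mu_m\\
=-\sum P\,a_1(u_1Q)\,a_2u_2\cdots a_j(u_jy)\,a_{j+1}u_{j+1}\cdots a_mu_m=0.
\end{multline*}
So the first $j$ factors may be permuted cyclically. These cycles generate $S_m$.

{\bf b)} Take $0\ne h\in H$ and an extremal $f$ with $fh\ne0$. By \eqref{swap},
$$fhwu=-\sum PuQhwy.$$
Hence the tensor $\sum P\otimes Qh\otimes y$ is not null. The substitutions $u\to au$ and $w\to wa$ have the same effect on the left-hand side, so
$$\sum Pa\otimes Qh\otimes y\approx\sum P\otimes Qh\otimes ay.$$
Put $z=\sum y\,v\,Qh\,w\,P\in H$, where $v,w$ are new letters. By a) we have $z\ne0$ and $az=za$.

{\bf c)} If $z+z^T=0$, then $zz_1$ is symmetric. It is nonzero, since otherwise $z$ would generate a $T$-ideal with zero square. If $z$ is central and symmetric and $zh=0$, then the $T^*$-ideal generated by $z$ annihilates $h$. Lemma~\ref{prime}~b) applies.

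{\bf d)} Substitute a nonzero central symmetric element for the letter, and cancel it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nilp}~b)]
Linearize Lemma~\ref{rel}~d) completely, multiply by a new letter $y$, and replace all other letters by $1$. This gives $(n/2)!\,2^{n/2}y=0$. Since $p>n/2$, we get $B=0$, a contradiction.
\end{proof}

From now until the end of Section~\ref{s5} the group is $O(n)$ and $p\le n<2p$. Write $p=2k+1$. For letters $b_1,\ldots,b_k,c_1,\ldots,c_k$ put
$$g(b,c)=\sum_{\si,\tau\in S_k}\bar c_{\tau(1)}\bar b_{\si(1)}\cdots\bar c_{\tau(k)}\bar b_{\si(k)}.$$

\begin{lemma}\label{two}
In $B$ we have $\sum_{\si\in S_p}x_{\si(1)}\cdots x_{\si(p)}=0$ and $g(b,c)=0$.
\end{lemma}
\begin{proof}
We first lower $n$ to $p$. Let $M$ be a matching and $U$ a set of $j$ ends. Add a letter $y$ with ends $y',y''$, and put $M'=M\cup\{\{y',y''\}\}$ and $U'=U\cup\{y'\}$. Then
$$\Alt_{U'}M'=\tr(y)\Alt_UM-\sum_{e\in U}\Alt_U\,(e\;y')M'.$$
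Here $\si(e\;y')M'$ is the matching $\si M$ with $y$ inserted into one of its pairs. Therefore
$$\langle\Alt_{U'}M'\rangle|_{y=1}=-j\,\langle\Alt_UM\rangle.$$
Start from Lemma~\ref{rel}~c) and use Lemma~\ref{central}~d) for $j=n,n-1,\ldots,p+1$. None of these numbers is divisible by $p$. We obtain $\langle\Alt_UM\rangle=0$ whenever $|U|=p+1$. By Theorem~\ref{sft},
\begin{equation}\label{sizep}
\langle\phi\rangle=0\text{ in $B$, for every $\phi$ that vanishes on $p\times p$ matrices.}
\end{equation}
The multilinear Cayley--Hamilton identity now gives the first equality.

For $p\times p$ matrices $b_1,\ldots,b_k$, let $v(b)$ be the column with entries
$$v(b)_i=\sum\varepsilon_{i\,i_1\ldots i_{2k}}(b_1)_{i_1i_2}\cdots(b_k)_{i_{2k-1}i_{2k}},$$
where $\varepsilon$ is the alternating symbol. Put $E(b,c)=v(b)v(c)^T$. A product of two alternating symbols is a determinant of Kronecker deltas. So $\tr(E(b,c)x_0)$ is the signed sum over all matchings that join the ends of the $b_i$ and the column end of $x_0$ to the ends of the $c_i$ and the row end of $x_0$.

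The terms with a single trace are obtained from $\tr(c_1b_1\cdots c_kb_kx_0)$ by permuting the $b_i$, permuting the $c_i$, and transposing some of these letters. Permuting letters is an even permutation of ends, and transposing a letter is odd. Thus $E(b,c)$ equals $\pm g(b,c)$ plus terms containing traces.

Since $E(b,c)$ is a column times a row,
$$E(b,c)\,y\,E(b',c')=\tr\big(yE(b',c)\big)\,E(b,c').$$
Every term on the right contains a trace. By \eqref{sizep}, $g(b,c)\,y\,g(b',c')=0$. So $g$ generates a nilpotent $T$-ideal, and $g=0$.
\end{proof}

\section{Reduction to trace identities}\label{s5}

The original trace has disappeared in $B$. We construct another one by expressing the involution through left and right multiplications.

\begin{lemma}\label{reversal}
There are a nonzero central symmetric element $z$ and a tensor $\sum\al\otimes\be$, in the same letters as $z$, such that
\begin{equation}\label{rev}
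z\,u^T=\sum\al\,u\,\be.
\end{equation}
\end{lemma}
\begin{proof}
An equality $h=0$ splits into the terms containing a given letter $u$ and the terms containing $u^T$. Suppose that these two parts always vanish separately. Then the part of $g$ without transposes is zero. Multiplying it by a new letter $y$ and replacing the other letters by $1$ gives $(k!)^2y=0$, which is false. So there is an equality
\begin{equation}\label{mixed}
\sum a\,u^Tb=\sum a'u\,b'\qquad\text{with}\qquad\sum a\otimes b\not\approx0.
\end{equation}

Let $H$ be the span of those $h$ for which $hu^T=\sum\al u\be$ for some tensor in the letters of $h$. It is a $T$-ideal, because $hvu^T=h(uv^T)^T$.

For an extremal $f$ put $h=\sum afb$. By \eqref{swap} and \eqref{mixed},
$$hu^T=-\sum aPu^TQb\,y=-\sum a'Q^TuP^Tb'y,$$
so $h\in H$. Suppose that $h=0$ for every extremal $f$. Since $vfv'$ is also extremal, we have $\sum a\otimes f\otimes b\approx0$. Hence $f\otimes\sum a\otimes b\approx0$ for all extremal $f$. This forces $\sum a\otimes b\approx0$, a contradiction. Thus $H\ne0$.

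By Lemma~\ref{central}, $H$ contains a nonzero central element $z$. Transposing the equality $zu=\sum\al u^T\be$ shows that $z^T\in H$. Lemma~\ref{central}~c) now gives a symmetric such element.
\end{proof}

By Lemma~\ref{central}~d), equality \eqref{rev} also holds for $u=1$. Apply \eqref{rev} to one factor of a null tensor and cancel $z$. This shows that {\it a null tensor stays null when any of its factors is transposed}. So a null tensor gives zero whenever its factors are placed in a product, in any order and with any transpositions.

The substitutions $u\to au$ and $u\to ua^T$ in \eqref{rev}, and the equality $z^T=z$, give
\begin{equation}\label{move}
\begin{gathered}
\sum\al a\otimes\be\approx\sum\al\otimes\be a^T,\qquad
\sum a\al\otimes\be\approx\sum\al\otimes a^T\be,\\
\sum\be^T\otimes\al^T\approx\sum\al\otimes\be.
\end{gathered}
\end{equation}
Put $z'=\sum\be\al$. The three relations show, respectively, that
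$$z'a=\sum\be a^T\al,\qquad \sum\be a\al=a^Tz',\qquad z'^T=z'.$$
So $z'$ is central and symmetric, and \eqref{rev} holds for $z'$ and $\sum\be\otimes\al$. One of $z\pm z'$ is nonzero. Replacing $z$ by it, and the tensor accordingly, we may assume that
\begin{equation}\label{eta}
\sum\be\otimes\al\approx\eta\sum\al\otimes\be,\qquad\eta=\pm1.
\end{equation}
Define
$$t(u)=\sum\al\,u\,\be^T.$$
Copies of this construction in new letters are marked by subscripts.

\begin{lemma}\label{trace}
\begin{enumerate}
\item[a)] $t(u)$ is central, $t(ab)=t(ba)$, and $t(u^T)=\eta\,t(u)$.
\item[b)] $z_1t(a)=z\,t_1(a)$ and $t(a)t_1(b)=t_1(a)t(b)$.
\item[c)] $\sum t_1(\al a)\,\be^T=zz_1a$.
\end{enumerate}
\end{lemma}
\begin{proof}
{\bf a)} Transpose the second factor in the first two relations of \eqref{move}. This gives
$$\sum\al a\otimes\be^T\approx\sum\al\otimes a\be^T,\qquad \sum a\al\otimes\be^T\approx\sum\al\otimes\be^Ta,$$
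and the first two assertions follow. A central element $h$ is symmetric, since $zh^T=\sum\al h\be=zh$. Hence, by \eqref{eta},
$$t(u)=t(u)^T=\sum\be u^T\al^T=\eta\,t(u^T).$$

{\bf b)} By \eqref{rev}, $\sum z_1\al\otimes\be\approx\sum z\al_1\otimes\be_1$. Transposing the second factor gives the first equality. Using it three times, we get
$$z_2t(a)t_1(b)=z\,t_2(a)t_1(b)=z_1t_2(a)t(b)=z_2t_1(a)t(b),$$
and $z_2$ can be cancelled.

{\bf c)} Applying \eqref{rev} twice gives $\sum\al_1\al\otimes\be\be_1\approx zz_1\otimes1$. Transposing the second factor gives $\sum\al_1\al\,a\,\be_1^T\be^T=zz_1a$.
\end{proof}

We now treat $\Tr(a)=t(a)/z$ as a trace and put $\ell=\Tr(1)$. Precisely, let $\Phi$ be a multilinear polynomial in the symbols $\Tr(a)$, with coefficients in $\FF[\ell]$. Replace each occurrence of $\Tr$, including those in $\ell$, by a separate copy $t_i$. Multiply the terms by copies $z_i$ so that they all involve the same copies. We say that $\Phi$ {\it holds} if the result is zero in $B$. By Lemmas~\ref{trace}~b) and~\ref{central}~c), this does not depend on the choices made.

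Polynomials that hold are closed under substitutions, including $x_i\to1$. Lemma~\ref{trace}~c) shows that
\begin{equation}\label{nondeg}
\text{if $\Tr(hy)$ holds for a new letter $y$, then $h=0$.}
\end{equation}

For $\si\in S_j$ let $\Tr_\si$ be the product of $\Tr(x_ix_{\si(i)}\cdots)$ over the cycles of $\si$. Let $\I_j$ be the set of those $\sum\gamma_\si\si\in\FF[\ell]S_j$ for which $\sum\gamma_\si\Tr_\si$ holds. If $\eta=1$, then $\Tr(a^T)=\Tr(a)$. In that case every matching of ends defines a product of the symbols $\Tr$.

\begin{lemma}\label{ideals}
\begin{enumerate}
\item[a)] $\I_j$ is a two-sided ideal, $\partial\I_j\subseteq\I_{j-1}$, and $1\notin\I_1$.
\item[b)] If $\eta=1$, the combinations of matchings on $m$ letters that hold form an $S_{2m}$-module.
\end{enumerate}
\end{lemma}
\begin{proof}
Substitute $x_1\to\al x_1$ and $x_2\to\be^Tx_2$, using a new copy of the tensor. Then sum over the tensor and cancel $z$. By Lemma~\ref{trace}~c), the definition of $t$, and \eqref{rev}, respectively, the effect is
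\begin{align*}
\Tr(x_1a)\Tr(x_2b)&\to\Tr(x_1ax_2b),\\
\Tr(x_1ax_2b)&\to\Tr(x_1a)\Tr(x_2b),\\
\Tr(x_1ax_2^Tb)&\to\Tr(x_2a^Tx_1^Tb).
\end{align*}
In each case the row ends of $x_1$ and $x_2$ are interchanged.

On the elements $\Tr_\si$ this operation is multiplication by a transposition, while renaming letters is conjugation. So $\I_j$ is a two-sided ideal. The substitution $x_j\to1$ induces $\partial$. By \eqref{nondeg}, $1\in\I_1$ would give $B=0$.

For b), the substitution $x_i\to x_i^T$ interchanges the two ends of $x_i$. Together with the interchanges of row ends, these generate $S_{2m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nilp}~a)]
We exclude both values of $\eta$.

\smallskip
{\bf 1.} Let $\eta=-1$. Then $t(1)=0$, so $\ell\in\I_j$ for all $j$. Put $\Sym_j=\sum_{\si\in S_j}\si$. By Lemma~\ref{two}, the sum $K$ of all $(p+1)$-cycles lies in $\I_{p+1}$. Counting long cycles in the cosets of $S_p$ gives
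$$\Sym_p\cdot K=(p-1)!\,(\Sym_{p+1}-\Sym_p).$$
Let $\tau=(p\;\,p+1)$. Multiplying on the left by $1-\tau$, we get $(1-\tau)\Sym_p\in\I_{p+1}$. Applying $\partial$ gives $(\ell-1)\Sym_p\in\I_p$, so $\Sym_p\in\I_p$. Since $\partial\Sym_j=(\ell+j-1)\Sym_{j-1}$, we arrive at $(p-1)!\in\I_1$. This is a contradiction.

\smallskip
{\bf 2.} Let $\eta=1$. By Lemma~\ref{two}, $\Tr(g(b,c))$ holds. Number the ends of $b_i$ by $2i-1$ and $2i$, and do the same for $c_i$. A matching that joins each end of a $b_i$ to an end of some $c_j$ is then a permutation $\si\in S_{2k}$, and it consists of $\kappa(\si)$ traces.

In $\Tr(g(b,c))$ each $\si$ with $\kappa(\si)=1$ occurs $2k$ times, once for each choice of the first letter $c_i$ and of the direction. Its sign is $\sgn(\si)$, up to a common sign. By Lemma~\ref{ideals}~b) we may move the ends of the $b_i$ to the row ends of $x_1,\ldots,x_{2k}$, and the ends of the $c_i$ to their column ends. Therefore $\theta\in\I_{2k}$.

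We claim that $e_{\la(a,r)}\in\I_{2(a+r-1)}$ for all $a,r\ge1$ with $a+r-1\le k$. For $a+r-1=k$ this is Lemma~\ref{sym}~b). Let $a+r\le k$, and assume the claim for $\la(a+1,r)$ and $\la(a,r+1)$.

The diagram $\la(a,r)$ is obtained from $\la(a+1,r)$ by removing boxes of contents $a-1$ and $a$. It is obtained from $\la(a,r+1)$ by removing boxes of contents $-2r-1$ and $-2r$. By Lemma~\ref{sym}~a), the ideal $\I_{2(a+r-1)}$ contains both
$$(\ell+a-1)(\ell+a)\,e_{\la(a,r)}\qquad\text{and}\qquad(\ell-2r-1)(\ell-2r)\,e_{\la(a,r)}.$$
The differences between the roots of the two quadratic polynomials are $a+2r-1$, $a+2r$ and $a+2r+1$. These integers lie between $2$ and $2k=p-1$. So the polynomials are coprime in $\FF[\ell]$, and the claim follows by descending induction.

For $a=r=1$ the claim says that $\Tr(x_1)\Tr(x_2)-\Tr(x_1x_2)$ holds. Replace $x_1$ by $x_1^T$ and subtract. Then $\Tr(\bar x_1x_2)$ holds, and $\bar x_1=0$ by \eqref{nondeg}. This contradicts $w_1\ne0$.
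\end{proof}

\section{$\Dm$ for large $d$}\label{s6}

The lower bounds come from restricting to $p$ equal diagonal blocks.

\begin{lemma}\label{lower}
\begin{enumerate}
\item[a)] If $p\le n$, then $\Dm(n,d)\ge(p-1)(d-1)+1$.
\item[b)] If $p\le n/2$, then $\Dm(n,d)\ge2(p-1)(d-1)+1$. Moreover, $\tr(X_1^-\cdots X_d^-)$ is indecomposable in $R_-^{O(n)}$ for even $d$. If $n$ is even, then $\tr(X_1\cdots X_d)$ is indecomposable in $R^{\Sp(n)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $i<d$, specialize $X_i$ to ${\rm diag}(Y_i,\ldots,Y_i,0)$ with $p$ equal blocks. Specialize $X_d$ to ${\rm diag}(Y_d,0,\ldots,0)$. The blocks depend linearly on indeterminates. For a monomial $a$ not involving $x_d$, each $\si_t(a)$ becomes a $p^{\rm th}$ power. So a decomposable invariant that is linear in $X_d$ is sent into the ideal generated by the $p^{\rm th}$ powers of the indeterminates.

For a), take $1\times1$ blocks and the invariant $\tr(x_1^{p-1}\cdots x_{d-1}^{p-1}x_d)$.

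For b), take $Y_i=\left(\begin{smallmatrix}\xi_i&\zeta_i\\-\zeta_i&\xi_i\end{smallmatrix}\right)$ and the invariant
$$\tr\Big(\prod_{i<d}(x_i+x_i^T)^{p-1}\bar x_i^{\,p-1}\cdot x_d\Big).$$
For the skew-symmetric case put $\xi_i=0$. For the symplectic case put $\zeta_i=0$ and let the blocks act on hyperbolic planes.

In each case the invariant becomes a nonzero monomial with all exponents less than $p$.
\end{proof}

\begin{lemma}\label{traces}
If $n<2p$, then every invariant of positive degree is, modulo decomposable ones, a linear combination of traces of monomials and of the elements $\si_p(x_i)$.
\end{lemma}
\begin{proof}
Newton's formula gives $t\,\si_t(a)\equiv\pm\tr(a^t)$, which covers all $t\le n$ other than $p$. We have $\si_{2p}(a+b)=0$. The component of bidegree $(p,p)$ in \eqref{amitsur} then expresses $\si_p(ab)$ through traces.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bounded}]
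For $p\le n/2$ use Lemma~\ref{lower}~b). The case $p>n$ of part a) is known \cite{Lop15}. In the remaining cases Theorem~\ref{nilp} shows that traces of long monomials are decomposable in $R_-^{O(n)}$ and in $R^{\Sp(n)}$, with a bound on the length that does not depend on $d$. Lemma~\ref{traces} completes the proof.
\end{proof}

It remains to control the commutative factors that stand between the elements of $J$. Fix $m\ge0$ and let
$$\mathcal S=\FF[\,y_{ij}\mid 1\le i\le d,\ 0\le j\le m\,].$$
Let $\mathfrak q$ be the ideal of $2\times2$ minors of the matrix $(y_{ij})$. Two monomials with the same row degrees and the same column degrees are congruent modulo $\mathfrak q$. For $\gamma\in\FF^d$ put $u_j=\sum_i\gamma_iy_{ij}$. Let $\mathfrak r$ be the ideal generated by all the elements
$$u_j^n\qquad\text{and}\qquad\sum_{l=0}^{n-1}u_j^lu_{j'}^{n-1-l}\quad(j<j'),$$
for all $\gamma$. Since $\FF$ is infinite, $\mathfrak r$ also contains their coefficients as polynomials in $\gamma$.

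\begin{lemma}\label{comm}
Let $p\le n<2p$.
\begin{enumerate}
\item[a)] $y_{ij}^p\,y_{i_1j}\cdots y_{i_{n-p}j}\in\mathfrak r$ for all indices $i,i_1,\ldots,i_{n-p}$ and $j$.
\item[b)] $\mathfrak q^{\,n(m+1)^2}\subseteq\mathfrak r$.
\end{enumerate}
\end{lemma}
\begin{proof}
{\bf a)} We have $u_j^n=\big(\sum_i\gamma_i^py_{ij}^p\big)u_j^{n-p}$ with $n-p<p$. So the given monomial is, up to a nonzero factor, the coefficient of $\gamma_i^p\gamma_{i_1}\cdots\gamma_{i_{n-p}}$.

{\bf b)} Fix $j<j'$ and put $Y_i=(y_{ij},y_{ij'})$. Let $\Psi$ be the complete polarization of the binary form $\sum_l\xi^l\zeta^{n-1-l}$. Then $\Psi(Y_{i_1},\ldots,Y_{i_{n-1}})\in\mathfrak r$ for all indices.

Let $v_1,\ldots,v_{n-1}$ consist of $p-1$ vectors $(1,0)$ and $n-p$ vectors $(0,1)$. Then
$$\Psi(v_1,\ldots,v_{n-1})=(p-1)!\,(n-p)!\ne0.$$
Apply the identity $\det(Y,Y')\,v=\det(v,Y')\,Y+\det(Y,v)\,Y'$ in each argument of $\Psi$. It shows that any product of $n-1$ minors taken from the columns $j,j'$ lies in $\mathfrak r$. The pigeonhole principle finishes the proof.
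\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{nilp}, $J^s=0$ for some $s$. Put $C=2s+2ns^2+1$ and $D=\Dm(n,d)$. Below, $d$ is large in terms of $n$ and $s$.

Work in the subalgebra of $A_n$ generated by $x_1,\ldots,x_d$ and their transposes, and let $J$ now denote its ideal generated by the elements $\bar a$. Put $y_i=x_i+x_i^T$. The ideal $J$ is generated by the elements $\bar x_i$ and $y_iy_{i'}-y_{i'}y_i$. The quotient by $J$ is commutative and is generated by the $y_i$.

\smallskip
{\bf 1.} By Lemmas~\ref{lower} and~\ref{traces}, there is an indecomposable trace of degree $D$. Let $m<s$ be maximal such that $\tr(ax)\not\equiv0$ for some letter $x$ and some $a\in J^m$ of degree $D-1$. We may take
$$a=v_0z_1v_1\cdots z_mv_m,$$
where the $z_j$ are among the above generators of $J$, and the $v_j$ are monomials, possibly empty, in the $y_i$. Fix $z_1,\ldots,z_m$ and $x$.

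On the component of $\mathcal S$ of degree $D-1-\sum\deg z_j$, define a linear map $\varphi$ into the invariants modulo decomposable ones by
$$\varphi\Big(\prod y_{ij}^{e_{ij}}\Big)=\tr(v_0z_1v_1\cdots z_mv_mx),\qquad v_j=\prod_iy_i^{e_{ij}}.$$
By the maximality of $m$, the order of the factors within each $v_j$ does not matter. We have $\varphi\ne0$, and $\varphi$ vanishes on $\mathfrak r$ by Lemma~\ref{rel}~a).

Let $r$ be maximal such that $\varphi$ does not vanish on $\mathfrak q^r$. By Lemma~\ref{comm}~b), $r<ns^2$. Choose a product $q$ of $r$ minors and a monomial $\mu$ with $\varphi(q\mu)\ne0$. This value depends only on the row degrees and the column degrees of $\mu$. Moreover, $\deg\mu\ge D-C$.

\smallskip
{\bf 2.} Since $D\ge(p-1)(d-1)+1$ and $d$ is large, some column $j$ of $\mu$ has degree at least $2n$. Suppose that some row has degree at least $p$. Without changing the row and column degrees, we can then make $\mu$ divisible by a monomial from Lemma~\ref{comm}~a). This contradicts $\varphi(q\mu)\ne0$. So every row degree is at most $p-1$, and $D\le(p-1)d+C$.

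\smallskip
{\bf 3.} At most $C$ indices occur in $z_1,\ldots,z_m$, in $x$, or as rows of the minors in $q$. As $d$ is large, there are two other indices $i\ne i'$ whose row degrees $e,e'$ in $\mu$ are positive. By step 2, $e,e'\le p-1$. We may arrange that $y_{ij}^ey_{i'j}^{e'}$ divides $\mu$.

Then $\varphi(q\mu)$ is represented by an indecomposable sum of traces $f$. In each term of $f$, the letters $x_i$ and $x_{i'}$ occur only through a block $y_i^ey_{i'}^{e'}$ inside $v_j$. Delete $y_i^e$ from every term, and call the result $f_0$. It is an invariant of $d-1$ matrices, of degree $D-e$.

Make the substitution $x_{i'}\to x_{i'}+\epsilon\,y_i^ex_{i'}$ in $f_0$, and take the coefficient of $\epsilon$. This operation preserves decomposability. Modulo $J$ it sends $y_{i'}^{e'}$ to $e'y_i^ey_{i'}^{e'}$. By the maximality of $m$, it sends $f_0$ to $e'f$ modulo decomposable elements. Since $e'\ne0$ in $\FF$, the invariant $f_0$ is indecomposable. Therefore
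$$\Dm(n,d-1)\ge\Dm(n,d)-(p-1).$$

Thus the integers $\Dm(n,d)-(p-1)d$ do not increase for large $d$. They are bounded below by Lemma~\ref{lower}~a), so they are eventually equal to a constant $c$. The generators of $R^{O(n)}$ are defined over the prime field, so $c$ depends only on $n$ and $p$.
\end{proof}

\begin{remark}
The invariants of $d$ symmetric matrices form a quotient of $R^{O(n)}$, and the proof of Lemma~\ref{lower}~a) uses only diagonal matrices. Hence, for $n/2<p\le n$, their highest degree of a minimal generator is also $(p-1)d+O(1)$.
\end{remark}

\end{document}
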